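\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\BF}{\mathbb F}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{quest}[subsubsection]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{The poles of the canonical lift of the $j$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $j$-invariant of the canonical lift of an ordinary elliptic curve in characteristic $p$ is a Witt vector $(j,J_1(j),J_2(j),\ldots)$, where the $J_n$ are rational functions. For every prime $p$ and every supersingular value of $j$, including $0$ and $1728$, we give a sharp bound for the order of the pole of $J_n$ and find all $n$ for which it is attained. The answer is governed by Fuss--Catalan numbers modulo $p$. We also determine the growth of the pole of the canonical lift modulo $p^{N+1}$. For almost all $N$ its second term is given by the sum of the base $p$ digits of $(p-1)N$.
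\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout, $p$ is a prime; the cases $p=2$ and $p=3$ are allowed.

\subsection{The problem}
An ordinary elliptic curve over a perfect field $F$ of characteristic $p$ has a \emph{canonical lift} to the ring of Witt vectors $W(F)$, see \cite{LST}. The $j$-invariant of the lift has the form
\[
(J_0(j),J_1(j),J_2(j),\ldots),\qquad J_0(j)=j,
\]
where $j$ is the invariant of the original curve. B.~Mazur asked about the nature of the functions $J_n$, and J.~Tate asked whether they can remain regular at a supersingular value of $j$. These questions were taken up by L.~Finotti \cite{F1,F2,F3,F4}, who proved that $J_n\in\BF_p(j)$. This article is about the problem to which they lead: \emph{what are the orders of the poles of the $J_n$ at a supersingular point $j_0$?}

Let $2e$ be the number of automorphisms of the supersingular curve with invariant $j_0$. Theorem~\ref{t:bound} says that $J_n$ is regular at $j_0$ for $n<e$, and that for $n\ge e$ its pole has order at most
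\[
p^{n-2}\Big(\frac{(p+1)n}{e}-1\Big),
\]
with equality if and only if $p$ does not divide $\frac en\binom{pn-e-1}{n-e}$. Equality holds for infinitely many~$n$, but they form a very sparse set. Theorem~\ref{t:growth} describes what happens elsewhere. For the pole of the whole Witt vector truncated at the $N$-th coordinate, the factor $N$ in the bound has to be replaced by $N-O(\log N)$; for almost all $N$ we find the correction up to $O(\log\log N)$.

We do not obtain a closed formula for the pole of each individual coordinate, see \S\ref{ss:question}.

\subsection{Earlier work}\label{ss:earlier}
Let $p\ge5$. Finotti showed that $J_1$ is always regular at $0$ and $1728$ \cite{F1}, while $J_2$ has a pole at $1728$ and $J_3$ has a pole at $0$ whenever these values are supersingular \cite{F3}. For arbitrary $n$, the article \cite{F4} gives\footnote{The statements of \cite{F3,F4} are quoted from memory. Our proofs do not use them.} the upper bounds $(n-1)p^{n-1}$ at $1728$ and $((n-3)p^n+np^{n-1})/3$ at $0$ (for $n\ge 3$), and leaves the true orders undetermined. For large $n$ our bounds are smaller by factors of about $2p/(p+1)$ and $p$, respectively.

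At the remaining supersingular points, \cite{F4} gives the order $np^{n-1}+(n-1)p^{n-2}$. This is our bound for $e=1$. We will see that it is the exact order for $n\le p$, but \emph{not} for $n=p+1$ and not for most larger $n$ (Corollary~\ref{c:equality}).

\subsection{The method}
The canonical lift satisfies the modular equation together with its Frobenius conjugate. We rescale this equation by powers of a Teichm\"uller element $S$. Modulo $S$, the rescaled equation no longer involves the Frobenius, and it is solved by means of the Fuss--Catalan series $u=1+zu^p$, where $z$ is a unit multiple of $p/S^{p+1}$. We then lift this solution, keeping track of degrees in $z$ and $u$. This reduces the problem to the $p$-divisibility of the coefficients of the powers of $u$.

The ingredients have well known relatives. The scale is the one that occurs in the Lubin--Katz theory of the canonical subgroup \cite[Ch.~3]{K1}. The limiting equation is closely related to the supersingular components in Edixhoven's model of $X_0(p^2)$, see \cite{Ed}. The ring $\cO$ of \S\ref{ss:O} is a ring of overconvergent Witt vectors as in \cite{CC}, and the ring $\cR$ of \S\ref{ss:R} is modeled on the weak completion of \cite{MW}.

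\subsection{Organization}
The results are stated in \S\ref{s:results}. In \S\ref{s:general} we introduce the rings $\cO$ and $\cR$ and estimate the coefficients of polynomials in $z$ and $u$. In \S\ref{s:lift} we solve the modular equation in $\cR$. The theorems are deduced from this in \S\ref{s:proofs}.

\section{Statement of the results}\label{s:results}

\subsection{Notation}
\subsubsection{The supersingular point}
Let $k:=\overline{\BF}_p$ and $W:=W(k)$. Fix a supersingular elliptic curve $E_0$ over $k$, let $j_0$ be its invariant, and put $e:=\frac12|\Aut E_0|$. If $p\ge5$ then $e=3$ for $j_0=0$, $e=2$ for $j_0=1728$, and $e=1$ otherwise. If $p=3$ then $e=6$, and if $p=2$ then $e=12$. Implied constants may depend on $p$.

\subsubsection{Orders of poles}
Let $m_n:=\max(0,-\ord_{j_0}J_n)$. The $n$-th Witt coordinate has weight $p^n$, so the natural order of the pole of the truncated Witt vector $(J_0,\ldots,J_N)$ is
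\[
M_N:=\max_{0\le n\le N}p^{N-n}m_n
\]
(this is its level in the filtration of \cite{Br}). Thus $M_N=\max(m_N,pM_{N-1})$.

\subsubsection{Digits}
For an integer $m\ge0$, let $s_p(m)$ be the sum of its base $p$ digits. Put
\[
\bar s(m):=\frac{s_p(m)}{p-1},\qquad \sigma(n):=\bar s((p-1)n).
\]
For $n\ge1$ the number $\sigma(n)$ is a positive integer.

\subsection{The sharp bound}
For $n\ge e$ put
\begin{equation}\label{e:BR}
B_n:=p^{n-2}\Big(\frac{(p+1)n}{e}-1\Big),\qquad R_n:=\frac en\binom{pn-e-1}{n-e}.
\end{equation}
The numbers $R_n$ are integers, see \eqref{e:y^e}.

\begin{thm}\label{t:bound}
(i) If $n<e$ then $m_n=0$.

(ii) If $n\ge e$ then $m_n\le B_n$. Equality holds if and only if $p\nmid R_n$.
\end{thm}

The proof is in \S\ref{ss:proof bound}. The next statement, proved in \S\ref{ss:proof cor}, makes the criterion explicit.

\begin{cor}\label{c:equality}
Let $\cE:=\{n\ge e\,|\,m_n=B_n\}$.

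(i) $\cE$ contains $e$, so $m_e=p^{e-1}$. It also contains all powers of $p$ greater than $e$. The number of elements of $\cE$ up to $X$ is $O((\log X)^{p-1})$.

(ii) If $e=1$ then $n\in\cE$ if and only if the base $p$ digits of $n-1$, read from left to right, are non-decreasing.

(iii) If $p\ge5$ then $\cE$ contains $e,e+1,\ldots,p$ and does not contain $p+1$.

(iv) If $p=2$ then $B_n=2^{n-4}(n-4)$ and $\cE=\{2^a\,|\,a\ge4\}\cup\{2^a+4\,|\,a\ge3\}$.

(v) If $p=3$ then $B_n=3^{n-3}(2n-3)$ and $\cE=\{(3^a+3^b)/2\,|\,a\ge1,\ b\ge2\}$.
\end{cor}

In particular, in every characteristic the canonical lift of $j$ extends across $j_0$ modulo $p^e$ and does not extend modulo $p^{e+1}$.

\subsection{The growth of the pole}
For $N\ge e$ define a rational number $\delta(N)$ by
\begin{equation}\label{e:delta}
M_N=p^{N-2}\Big(\frac{(p+1)(N-\delta(N))}{e}-1\Big).
\end{equation}
By Theorem~\ref{t:bound}, $\delta(N)\ge0$, and $\delta(N)=0$ exactly for $N\in\cE$.

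\begin{thm}\label{t:growth}
(i) One has $\delta(N)=O(\log N)$ as $N\to\infty$. In particular,
\[
\lim_{N\to\infty}\frac{M_N}{Np^N}=\frac{p+1}{ep^2}.
\]

(ii) For $N$ outside a set of density zero, $\delta(N)=\sigma(N)+O(\log\log N)$. Consequently, $\delta(N)\sim\frac12\log_pN$ along a set of density one.

(iii) There is a constant $c$ with the following property. If $n\ge 1$ is divisible by a power of $p$ greater than $c\,\sigma(n)$, then for $N=n+\sigma(n)-1$ one has
\[
m_N=M_N=p^{N-2}\Big(\frac{(p+1)n}{e}-1\Big).
\]
\end{thm}

The proof is in \S\ref{ss:proof growth}. By (ii), the error term in (i) cannot be improved.

\subsection{A question}\label{ss:question}
Theorem~\ref{t:growth}(iii) gives the exact value of $m_N$ on a set of indices whose gaps are $O(\log N)$. For a general index, our lower bounds concern $M_N$ and not $m_N$.

\begin{quest}
Is it true that $m_N/B_N\to1$ as $N\to\infty$?
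\end{quest}

\section{Generalities on Witt vectors and the Fuss--Catalan series}\label{s:general}

\subsection{The functions $v_N$}
\subsubsection{Notation}
Let $F$ be the completed perfection of $k((t))$, with its valuation $v$ normalized by $v(t)=p$. Let $A\subset W(F)$ be the ring of Witt vectors of the valuation ring of $F$. The Frobenius automorphisms of $W(F)$, $A$, $W$ are denoted by $\varphi$, and the $p$-adic valuation by $v_p$. Put
\[
S:=[t^{1/p}]\in A.
\]
The power $S^a$ makes sense for $a\in\BZ[1/p]$.

\subsubsection{Definition}\label{sss:vN}
For $x=\sum p^n[x_n]\in W(F)$ put $v_N(x):=\min_{n\le N}v(x_n)$. For $a\in\BZ[1/p]$ one has
\begin{equation}\label{e:vN}
v_N(x)\ge a\iff x\in S^aA+p^{N+1}W(F).
\end{equation}
So $v_N(x+x')\ge\min(v_N(x),v_N(x'))$, with equality if $v_N(x)\ne v_N(x')$.

The subgroups in \eqref{e:vN} form a base of neighborhoods of $0$ for the \emph{weak topology}, in which $W(F)$ is a complete separated topological ring and $\varphi$ is a homeomorphism. All infinite sums in $W(F)$ refer to this topology. An element $x$ with $v_0(x)>0$ is topologically nilpotent, so it can be substituted into any power series over $W$.

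\subsection{The ring $\cO$}\label{ss:O}
Fix $\varepsilon_0\in\BZ_p^\times$ (it will be specified in \S\ref{ss:solving}), and put
\begin{equation}\label{e:z}
z:=\varepsilon_0\,p\,S^{-(p+1)}\in W(F).
\end{equation}
Let $\cO\subset W(F)$ be the ring of sums $\sum_{n\ge0}c_nz^n$ with $c_n\in A$. Equivalently, $x\in\cO$ if and only if $v_N(x)\ge-(p+1)N$ for all $N$. So $\cO$ is closed, and the powers of the ideal $(z,S)\subset\cO$ tend to $0$. It follows that $\cO$ is complete and separated both $z$-adically and $S$-adically, and that $1+(z,S)\subset\cO^\times$. Note that $p\in zS^{p+1}\cO$ and
\begin{equation}\label{e:phi z}
\varphi^{-1}(z)=S^{p-1/p}z.
\end{equation}
In particular, $\varphi^{-1}(z^n\cO)\subset z^n\cO$ for all $n\ge0$.

\subsection{The series $u$}
\subsubsection{Recollections}
Let $u(X)\in\BZ[[X]]$ be the solution of $u=1+Xu^p$. By Lagrange inversion (see \cite[\S5.4]{GKP}), for $b\ge1$ one has
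\begin{equation}\label{e:Lagrange}
u(X)^b=\sum_{r\ge0}\frac{b\,(pr+b-1)!}{r!\,((p-1)r+b)!}\,X^r.
\end{equation}
Put $y_0(X):=Xu(X)^{p-1}=1-u(X)^{-1}$. Taking $b=(p-1)e$ in \eqref{e:Lagrange}, we get
\begin{equation}\label{e:y^e}
y_0(X)^e=\sum_{n\ge e}R_nX^n.
\end{equation}
We set $R_n:=0$ for $n<e$. From $u(X)\equiv1+Xu(X^p)\bmod p$ we get
\begin{equation}\label{e:u mod p}
u(X)\equiv\sum_{a\ge0}X^{(p^a-1)/(p-1)}\mod p.
\end{equation}

\begin{lem}\label{l:R}
If $n\ge1$ is divisible by a power of $p$ greater than $e$ then $v_p(R_n)=\sigma(n)-1$.
\end{lem}

\begin{proof}
We have
\[
R_n=e(p-1)\binom{pn}{n}\cdot\frac{n(n-1)\cdots(n-e+1)}{pn\,(pn-1)\cdots(pn-e)}.
\]
By Legendre's formula, $v_p\binom{pn}{n}=\sigma(n)$. For $1\le i\le e$ both $n-i$ and $pn-i$ have valuation $v_p(i)$. So the fraction has valuation $-1-v_p(e)$.
\end{proof}

\begin{lem}\label{l:digits}
Let $f\in A[X_1,X_2]$ have total degree $\le d$, and write $f(X,u(X))=\sum f_nX^n$. If $f_n\ne0$ then there is an integer $m\ge0$ such that
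\[
|m-(p-1)n|\le(p-1)(d+1),\qquad v_p(f_n)\ge\bar s(m)-1.
\]
\end{lem}

\begin{proof}
Using the relation $u^p=X^{-1}(u-1)$ repeatedly, write $f(X,u(X))$ as an $A$-linear combination of monomials $X^au^b$ with $|a|\le d$ and $0\le b\le p-1$. Consider such a monomial in which $X^n$ occurs, and put $r:=n-a\ge0$, $m:=(p-1)r+b$. Then $m$ satisfies the first inequality. If $b=0$ then $m=0$. If $b\ge1$ then $v_p((pr+b-1)!)=r+v_p(r!)$, so by \eqref{e:Lagrange} the coefficient of $X^n$ has valuation
\[
r-v_p(m!)=\frac{s_p(m)-b}{p-1}.
\]
In both cases the valuation is at least $\bar s(m)-1$. Now choose the monomial for which $\bar s(m)$ is minimal.
\end{proof}

\begin{lem}\label{l:round}
Let $m_0>0$ be divisible by $p^a$. If $|m-m_0|<p^a$ then $s_p(m)\ge s_p(m_0)$.
\end{lem}

\begin{proof}
This is clear if $m\ge m_0$. If $m=m_0-d$ with $0<d<p^a$, then
$s_p(m)=s_p(m_0-p^a)+s_p(p^a-d)\ge(s_p(m_0)-1)+1$.
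\end{proof}

\subsection{The ring $\cR$}\label{ss:R}
\subsubsection{Definition}
From now on, $u$ and $y_0$ without an argument stand for $u(z),y_0(z)\in\cO$. Let $\cR\subset\cO$ be the ring of elements that can be written as
\[
\sum_{i\ge0}S^if_i(z,u),\qquad f_i\in A[X_1,X_2],\quad \deg f_i=O(i+1).
\]
Such a presentation is not unique.

\subsubsection{Substitution into power series}\label{sss:subst}
An element of $S\cR$ has a presentation with $f_0=0$ and $\deg f_i\le Ci$ for some $C$. For fixed $C$ this condition is preserved by products. Hence $g(r)\in g(0)+S\cR$ for all $g\in W[[t]]$ and $r\in S\cR$.

\begin{lem}\label{l:Hensel}
Let $c_{il}\in A[X_1,X_2]$ be given for all pairs of non-negative integers $(i,l)$ with $i\ge1$ or $l\ge2$, and assume that $\deg c_{il}\le C(2i+l-1)$. If $h\in S\cO$ satisfies
\begin{equation}\label{e:Hensel}
h=\sum_{i,l}S^ic_{il}(z,u)h^l
\end{equation}
then $h\in S\cR$.
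\end{lem}

\begin{proof}
If $h,h'\in S\cO$ are two solutions then $h-h'\in(h-h')S\cO$, so $h=h'$. It remains to find a solution in $S\cR$. Treating $S$ as an indeterminate, we solve \eqref{e:Hensel} recursively in the form $\sum_{m\ge1}S^mh_m$ with $h_m\in A[X_1,X_2]$. The polynomial $h_m$ is a sum of products $c_{il}h_{m_1}\cdots h_{m_l}$ with $i+m_1+\cdots+m_l=m$, and in each of them $m_1,\ldots,m_l<m$. By induction, $\deg h_m\le C(2m-1)$.
\end{proof}

\section{The canonical lift near a supersingular point}\label{s:lift}

\subsection{Recollections on modular curves}\label{ss:facts}
We will use the following standard facts.

(a) Deformations of an elliptic curve over $k$, and of an isogeny, are the same as deformations of the corresponding $p$-divisible objects (the Serre--Tate theorem, see \cite[\S1]{K2}).

(b) The deformation ring of the Frobenius isogeny $E_0\to E_0^{(p)}$ is regular of dimension $2$, and its reduction modulo $p$ is an ordinary double point \cite[5.1.1, 13.4.7]{KM}.

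(c) The completed local ring of the $j$-line over $W$ at $j_0$ is the ring of $\Aut E_0$-invariants in the deformation ring of $E_0$, see \cite[I.8]{DR}.

(d) The completed local ring of the coarse curve $Y_0(p)$ over $W$ at the point above $j_0$ is $W[[a,b]]/(ab-p^e)$, see \cite[VI.6.9]{DR}. Let $j,j'$ be the invariants of the source and the target of the isogeny. On one of the two branches of the special fiber (the \emph{Frobenius branch}), $j-j_0$ is a uniformizer and $j'=j^p$.

(e) The invariant $J$ of a canonical lift satisfies $\Phi_p(J,\varphi J)=0$, where $\Phi_p$ is the classical modular polynomial \cite{LST}. One has $\Phi_p(X,X')\equiv(X^p-X')(X-X'^p)\bmod p$.

\subsection{The local modular equation}
\subsubsection{Coordinates}
Let $\Gamma$ be the $1$-dimensional formal group of height $2$ over $\BF_p$ whose Frobenius endomorphism $\pi$ satisfies $\pi^2=p$. Its deformation ring is $\BZ_p[[t]]$, see \cite{LT}. Fix an isomorphism between $\Gamma\otimes k$ and the formal group of $E_0$. By \S\ref{ss:facts}(a), it identifies the deformation ring of $E_0$ with $W[[t]]$. Let $j(t)\in W[[t]]$ be the invariant of the universal deformation.

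Twisting by Frobenius, we identify the deformation ring of $E_0^{(p)}$ with $W[[t']]$. The corresponding invariant is $j^\varphi(t')$, where $\varphi$ is applied to the coefficients. The isogeny $E_0\to E_0^{(p)}$ corresponds to $\pi$.

\begin{lem}\label{l:equation}
There is a unit $\varepsilon\in\BZ_p[[t,t']]^\times$ such that the deformation ring of $\pi$ is the quotient of $\BZ_p[[t,t']]$ by the relation
\begin{equation}\label{e:modular}
(t'-t^p)(t-t'^p)=p\,\varepsilon(t,t').
\end{equation}
\end{lem}

\begin{proof}
By rigidity of homomorphisms, the ring in question is a quotient of $\BZ_p[[t,t']]$. By \S\ref{ss:facts}(a,b), it is defined by a single element $\Phi$ which is not in the square of the maximal ideal and whose reduction modulo $p$ has order $2$. In characteristic $p$, the Frobenius and the Verschiebung of a deformation of $\Gamma$ are both deformations of $\pi$, because $\pi^2=p$. So $\Phi\bmod p$ is divisible by $t'-t^p$ and by $t-t'^p$. After multiplying $\Phi$ by a unit, we get $\Phi=(t'-t^p)(t-t'^p)-p\varepsilon$. Since $\Phi$ is not in the square of the maximal ideal, $\varepsilon$ is a unit.
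\end{proof}

\begin{lem}\label{l:j}
The series $j(t)-j(0)$ is a product of $e$ series of the form $\alpha_0+\alpha_1t+\cdots$ with $\alpha_0\in pW$ and $\alpha_1\in W^\times$.
\end{lem}

\begin{proof}
The group $G:=\Aut E_0/\{\pm1\}$ has order $e$ and acts faithfully on $W[[t]]$. By \S\ref{ss:facts}(c), its ring of invariants is $W[[j(t)-j(0)]]$. So $j(t)-j(0)$ has Weierstrass degree $e$. The product $\prod_{g\in G}g(t)$ is invariant and vanishes at $t=0$, so it is divisible by $j(t)-j(0)$. It also has Weierstrass degree $e$, so the quotient is a unit. Each $g(t)$, multiplied by any unit, has the required form.
\end{proof}

\subsubsection{The element $J$}
Let $\bar j\in k[[t]]\subset F$ be the reduction of $j(t)$. Put
\[
J:=(J_0(\bar j),J_1(\bar j),\ldots)\in W(F).
\]
Then $\varphi J=\sum p^n[J_n(\bar j)^{p^{1-n}}]$. By Lemma~\ref{l:j}, $v(\bar j-j_0)=ep$. Therefore
\begin{equation}\label{e:M via v}
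e\,p^{2-N}M_N=\max(0,-v_N(\varphi J)).
\end{equation}

\begin{lem}\label{l:unique}
Let $T\in W(F)$ be a lift of $t\in F$ such that the pair $(T,\varphi T)$ satisfies \eqref{e:modular}. Then $J=j(T)$.
\end{lem}

\begin{proof}
The relation $\Phi_p(j(t),j^\varphi(t'))=0$ holds in the deformation ring of the isogeny. So both $J$ and $j(T)$ are lifts of $\bar j$ satisfying $\Phi_p(X,\varphi X)=0$. Suppose that they differ by $p^nd$, where $n\ge1$. At $(\bar j,\bar j^p)$ the two partial derivatives of $\Phi_p\bmod p$ are $0$ and $\bar j^{p^2}-\bar j\ne0$. Hence $p$ divides $\varphi(d)$, and therefore $d$. By induction on $n$, the two lifts are equal.
\end{proof}

\subsection{Solving the equation}\label{ss:solving}
In \eqref{e:z} we now take $\varepsilon_0:=\varepsilon(0,0)$.

\begin{prop}\label{p:T}
There exists $T$ as in Lemma~\ref{l:unique} such that $\varphi T\in S(y_0+S\cR)$.
\end{prop}

The proof occupies \S\ref{sss:rescale}--\ref{sss:in R}.

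\subsubsection{Rescaling}\label{sss:rescale}
We look for $T$ such that
\[
\varphi T=Sy,\qquad y=S^{p^2-1}+zw,\qquad w\in\cO.
\]
Put $w':=\varphi^{-1}(w)$. By \eqref{e:phi z}, $T=S^p(1+zw')$, which is a lift of $t$. Dividing \eqref{e:modular} by $zS^{p+1}=\varepsilon_0p$, we get the equivalent equation
\begin{equation}\label{e:w}
\Big(w-S^{p^2-1}\,\frac{(1+zw')^p-1}{z}\Big)\cdot(1+zw'-y^p)=\varepsilon_0^{-1}\,\varepsilon\big(S^p(1+zw'),\,Sy\big).
\end{equation}

\subsubsection{A solution in $\cO$}
The factor $1+zw'-y^p$ is invertible in $\cO$. So \eqref{e:w} says that $w$ is a fixed point of the map $\Theta:\cO\to\cO$ given by
\[
\Theta(w):=S^{p^2-1}\,\frac{(1+zw')^p-1}{z}+\frac{\varepsilon(S^p(1+zw'),Sy)}{\varepsilon_0\,(1+zw'-y^p)}.
\]
After expanding the first fraction, every occurrence of $w$ or $w'$ comes with a factor $z$ or $p$, and $p\in z\cO$. Since $\varphi^{-1}(z^n\cO)\subset z^n\cO$, the map $\Theta$ is a $z$-adic contraction. Let $w$ be its fixed point.

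Modulo $z\cO$ we have $w\equiv\varepsilon_0^{-1}\varepsilon(S^p,S^{p^2})\,(1-S^{p(p^2-1)})^{-1}$. So
$w=1+S^pc_0+\sum_{n\ge1}c_nz^n$ for some $c_n\in A$. Since $p-1/p\ge1$, formula \eqref{e:phi z} gives
\begin{equation}\label{e:w'}
w'=1+S\varphi^{-1}(c_0)+\sum_{n\ge1}\varphi^{-1}(c_n)\,S^{n(p-1/p)}z^n\in1+S\cR.
\end{equation}

\subsubsection{The solution belongs to $\cR$}\label{sss:in R}
We now treat $w'$ as known. Substitute \eqref{e:w'} and $y=S^{p^2-1}+zw$ into \eqref{e:w}, and collect the powers of $S$. Both arguments of $\varepsilon$ have the form $\sum_{i\ge1}S^i(\ldots)$, where the $i$-th bracket is a polynomial over $A$ in $z,w$ of degree $O(i)$. As in \S\ref{sss:subst}, we get
\begin{equation}\label{e:w2}
w(1+z-z^pw^p)-1=\sum_{i\ge1}S^ig_i(z,w),
\end{equation}
where $g_i$ is a polynomial over $A$ of degree $O(i)$.

Write $w=w_0+h$, where $w_0:=u^{p-1}$. In the ring $\BF_p[z,u,h]/(u-1-zu^p)$, where $z,u,h$ are indeterminates, $u$ is invertible and
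\[
1+z-z^pw_0^p=z+(1-zu^{p-1})^p=z+u^{-p}=w_0^{-1}.
\]
So in this ring the left side of \eqref{e:w2}, multiplied by $w_0$, equals $h-z^pw_0h^p(w_0+h)$. The same identity holds in $\cO$ up to $p$ times a polynomial in $z,u,h$. Since $p=\varepsilon_0^{-1}zS^{p+1}$, equation \eqref{e:w2} becomes
\begin{equation}\label{e:h}
h=z^pw_0h^p(w_0+h)+\sum_{i\ge1}S^i\tilde g_i(z,u,h),\qquad\deg\tilde g_i=O(i).
\end{equation}
The element $1-z^pw_0h^{p-1}(w_0+h)$ is invertible in $\cO$, so \eqref{e:h} shows that $h\in S\cO$. As $p\ge2$, equation \eqref{e:h} has the form \eqref{e:Hensel}. By Lemma~\ref{l:Hensel}, $h\in S\cR$. Thus $y=S^{p^2-1}+y_0+zh\in y_0+S\cR$. \qed

\begin{cor}\label{c:J}
There are $c_0\in W$ and $\gamma\in W^\times$ such that
\[
\varphi J=c_0+S^ex,\qquad x\in\gamma y_0^e+S\cR.
\]
\end{cor}

\begin{proof}
By Lemma~\ref{l:unique}, $\varphi J=j^\varphi(\varphi T)$. Put $c_0:=j^\varphi(0)$, and factor $j^\varphi(t)-c_0$ by Lemma~\ref{l:j}. Since $p\in S^2\cR$, Proposition~\ref{p:T} and \S\ref{sss:subst} show that the value at $\varphi T$ of a factor $\alpha_0+\alpha_1t+\cdots$ lies in $S(\alpha_1y_0+S\cR)$. Multiply these $e$ values.
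\end{proof}

\section{Proofs of the statements of \S\ref{s:results}}\label{s:proofs}

\subsection{The expansion of $x$}
Let $x$ be as in Corollary~\ref{c:J}. Since $c_0\in A$, formula \eqref{e:M via v} gives
\begin{equation}\label{e:M via x}
e\,p^{2-N}M_N=\max(0,-e-v_N(x)).
\end{equation}
Write $x=\sum_{i\ge0}S^if_i(z,u)$ with $f_0=\gamma(X_1X_2^{p-1})^e$ and $\deg f_i=O(i+1)$. Expanding in powers of $z$, we get
\begin{equation}\label{e:x}
x=\sum_{i,n\ge0}x_{i,n},\qquad x_{i,n}:=S^if_{i,n}z^n,\qquad f_{i,n}\in A,\quad f_{0,n}=\gamma R_n.
\end{equation}
For $f_{i,n}\ne 0$ we have
\begin{equation}\label{e:term}
x_{i,n}\in p^{\,n+v_p(f_{i,n})}\,S^{\,i-(p+1)n}A.
\end{equation}
By Lemma~\ref{l:digits}, there is a constant $K$ such that for each pair $(i,n)$ with $f_{i,n}\ne0$ one can find $m\ge0$ with
\begin{equation}\label{e:K}
|m-(p-1)n|\le K(i+1),\qquad v_p(f_{i,n})\ge\bar s(m)-1.
\end{equation}

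\subsection{Proof of Theorem~\ref{t:bound}}\label{ss:proof bound}
\subsubsection{Proof of (i)}
The pair $(T,\varphi T)$ from Proposition~\ref{p:T} defines a continuous homomorphism $\rho$ from the ring $W[[a,b]]/(ab-p^e)$ of \S\ref{ss:facts}(d) to $W(F)$. It takes $j,j'$ to $J,\varphi J$. Modulo $p$, it factors through the Frobenius branch and is injective on it. We may assume that this branch is $p=b=0$. Then $\rho(a)\in W(F)^\times$, so $\rho(b)\in p^eW(F)$.

The quotient of our ring by $b$ is $(W/p^e)[[a]]=(W/p^e)[[X]]$, where $X:=j-j(0)$. In this quotient $j'\equiv j^p\bmod p$. So there are $g_1,g_2\in W[[X]]$ such that
\[
\varphi J\equiv g_1(\xi^p)+p\,g_2(\xi)\mod p^e,\qquad\mbox{where }\xi:=J-j(0).
\]
Suppose that $J\in A+p^nW(F)$ and $1\le n<e$. Modulo $p^{n+1}$ the right side depends only on $\xi\bmod p^n$. So $\varphi J$, and therefore $J$, lies in $A+p^{n+1}W(F)$. Since $J\in A+pW(F)$, induction gives $J\in A+p^eW(F)$. This is (i).

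\subsubsection{Proof of (ii)}
In \eqref{e:x}, the terms with $n>N$ lie in $p^{N+1}W(F)$. All the other terms except $x_{0,N}=\gamma R_Nz^N$ lie in $S^{1-(p+1)N}A$. Hence $v_N(x)\ge-(p+1)N$, with equality if and only if $p\nmid R_N$.

Let $N\ge e$. By \eqref{e:M via x}, we get $M_N\le B_N$, with equality if and only if $p\nmid R_N$. Moreover, $pM_{N-1}<B_N$: for $N=e$ this follows from (i), and for $N>e$ from $pB_{N-1}<B_N$. Since $M_N=\max(m_N,pM_{N-1})$, this proves (ii). \qed

\subsubsection{Remark}
For $p=2,3$ the first pole can be checked on the classical parametrizations of $Y_0(p)$. For $p=2$ they are $j=(h+256)^3/h^2$, $j'=(h+16)^3/h$. For $p=3$ they are $j=(h+27)(h+243)^3/h^3$, $j'=(h+27)(h+3)^3/h$. In both cases one finds
$\varphi J\equiv P(J)+p^e/J\bmod p^{e+1}$, where $P\in\BZ[X]$ is congruent to $X^p$ modulo $p$. This gives $m_n=0$ for $n<e$ and $m_e=p^{e-1}$, in agreement with the theorem.

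\subsection{Proof of Corollary~\ref{c:equality}}\label{ss:proof cor}
By Theorem~\ref{t:bound} and \eqref{e:y^e}, $\cE$ is the set of exponents occurring in $y_0(X)^e\bmod p$.

(i) We have $R_e=1$. The assertion about powers of $p$ follows from Lemma~\ref{l:R}. By Lemma~\ref{l:digits}, if $n\in\cE$ then $(p-1)n$ is at bounded distance from an integer $m$ with $s_p(m)\le p-1$. This gives the estimate.

(ii) Raise \eqref{e:u mod p} to the power $p-1$. In base $p$, the exponents in \eqref{e:u mod p} are $0,1,11,111,\ldots$ No carries occur in adding $p-1$ of them. So the sum determines the summands up to order, and the possible sums are the integers with non-decreasing digits. The relevant multinomial coefficients divide $(p-1)!$, so they are nonzero modulo $p$.

(iii) For $e=1$ use (ii). In general, \eqref{e:u mod p} gives $y_0(X)\equiv X/(1+X)\bmod(p,X^{p+1})$. So $R_n\equiv\pm\binom{n-1}{e-1}\bmod p$ for $e\le n<p+e$. This settles the cases $e=2,3$.

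(iv) Modulo $2$ we have $y_0(X)=\sum_{a\ge0}X^{2^a}$. Hence $y_0(X)^2=y_0(X)+X$ and
\[
y_0(X)^3=y_0(X)^2+Xy_0(X)=\sum_{a\ge2}X^{2^a}+\sum_{a\ge1}X^{2^a+1}.
\]
Raise this to the fourth power.

(v) Modulo $3$ we have $y_0(X)^2=Xu(X)(u(X)-1)=\sum_{a\ge0,\,b\ge1}X^{(3^a+3^b)/2}$, and each exponent occurs once or twice in this sum. Raise this to the third power. \qed

\subsection{Proof of Theorem~\ref{t:growth}}\label{ss:proof growth}
For $N\ge e$ we have $M_N>0$. So \eqref{e:delta} and \eqref{e:M via x} give
\begin{equation}\label{e:delta via x}
v_N(x)=-(p+1)(N-\delta(N)).
\end{equation}
The main point is to find terms of \eqref{e:x} that cannot cancel. Put $K':=p-1+K(p+2)$.

\begin{lem}\label{l:survive}
Let $n\ge1$ be divisible by a power of $p$ greater than $e$. Assume that for every integer $d$ with $1\le d\le\sigma(n)$ and every $m\ge0$,
\begin{equation}\label{e:stable}
|m-(p-1)n|\le K'd\quad\Longrightarrow\quad\bar s(m)>\sigma(n)-d.
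\end{equation}
Put $N_0:=n+\sigma(n)-1$. Then
\[
v_{N_0}(x)=-(p+1)n<v_{N_0-1}(x).
\]
Consequently, $\delta(N)\le N-n$ for all $N\ge N_0$.
\end{lem}

\begin{proof}
For $d>\sigma(n)$ the implication \eqref{e:stable} is trivial, so it holds for all $d\ge1$. By Lemma~\ref{l:R}, $x_{0,n}\in W^\times\cdot p^{N_0}S^{-(p+1)n}$. So it suffices to show that every other nonzero term $x_{i,n'}$ lies in
\[
S^{1-(p+1)n}A+p^{N_0+1}W(F).
\]
Put $d:=n'-n$. If $i>(p+1)d$, this follows from \eqref{e:term}. Otherwise $i\le(p+1)d$, and $d\ge1$ because $(i,n')\ne(0,n)$. Choose $m$ as in \eqref{e:K} for the pair $(i,n')$. Then
\[
|m-(p-1)n|\le(p-1)d+K(i+1)\le K'd.
\]
By \eqref{e:K} and \eqref{e:stable}, $v_p(f_{i,n'})>\sigma(n)-d-1$. Thus $n'+v_p(f_{i,n'})>N_0$, and $x_{i,n'}\in p^{N_0+1}W(F)$.

The last assertion follows from \eqref{e:delta via x}, since $v_N(x)$ is non-increasing in $N$.
\end{proof}

\subsubsection{Proof of (iii)}\label{sss:iii}
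Take $c:=\max(e,K')$. If $n$ is divisible by a power of $p$ greater than $c\,\sigma(n)$, then \eqref{e:stable} holds by Lemma~\ref{l:round}. So Lemma~\ref{l:survive} applies, with $N_0=N$. Together with \eqref{e:M via x}, it gives the formula for $M_N$ and the inequality $M_N>pM_{N-1}$. The latter implies that $m_N=M_N$.

\subsubsection{Proof of (i)}
Let $N$ be large and $L:=\lceil\log_pN\rceil$. Then $\sigma(n)\le L+1$ for all $n\le N$. Let $p^a$ be the least power of $p$ greater than $c(L+1)$, and let $n$ be the largest multiple of $p^a$ not exceeding $N-L$. As in \S\ref{sss:iii}, Lemma~\ref{l:survive} applies to $n$, and $N_0\le N$. Hence $\delta(N)\le N-n\le L+p^a=O(L)$.

\subsubsection{The exceptional set}\label{sss:exceptional}
With $L$ as above, put $H:=\lceil3\log_pL\rceil$, and let $I_N$ be the set of integers $m$ with $|m-(p-1)N|\le L^2$. Call $N$ \emph{exceptional} if $I_N$ contains a multiple of $p^H$.

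In the range $p^{L-1}<N\le p^L$ this condition is periodic in $N$, with period $p^H\le pL^3$. It holds for a proportion $O(L^2/p^H)=O(1/L)$ of the residue classes. So the exceptional numbers have density zero. If $N$ is large and not exceptional, then the elements of $I_N$ differ only in their last $H$ digits, and therefore
\begin{equation}\label{e:regular}
|\bar s(m)-\sigma(N)|\le H\qquad\mbox{for all }m\in I_N.
\end{equation}

\subsubsection{Proof of (ii)}
Let $N$ be large and not exceptional.

Let $p^a$ be the least power of $p$ greater than $\max(e,2K'H)$, and let $n$ be the largest multiple of $p^a$ not exceeding $N-\sigma(N)-H$. Then $N-n=O(L)$. So $I_N$ contains $(p-1)n$, as well as every $m$ that has to be considered in \eqref{e:stable}. For $d\le2H$, the implication \eqref{e:stable} holds by Lemma~\ref{l:round}. For $d>2H$, it holds because $\bar s(m)\ge\sigma(n)-2H$ by \eqref{e:regular}. Moreover, $\sigma(n)\le\sigma(N)+H$, so $N_0\le N$. By Lemma~\ref{l:survive},
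\[
\delta(N)\le N-n\le\sigma(N)+O(H).
\]

For the opposite inequality, consider a term $x_{i,n'}$ which is not in $p^{N+1}W(F)$, so that $n'+v_p(f_{i,n'})\le N$. We claim that
\begin{equation}\label{e:claim}
i-(p+1)n'\ge-(p+1)(N-\sigma(N)+H+1).
\end{equation}
This is clear unless $n'>N-\sigma(N)$ and $i<(p+1)\sigma(N)$. In that case the integer $m$ given by \eqref{e:K} is within $O(L)$ of $(p-1)N$, so it lies in $I_N$. By \eqref{e:regular}, $v_p(f_{i,n'})\ge\sigma(N)-H-1$. Hence $n'\le N-\sigma(N)+H+1$, which proves \eqref{e:claim}. By \eqref{e:term} and \eqref{e:delta via x}, we get
\[
\delta(N)\ge\sigma(N)-H-1.
\]

Thus $\delta(N)=\sigma(N)+O(\log\log N)$. Finally, by the law of large numbers for digits, $\bar s(m)\sim\frac12\log_pm$ along a set of integers $m$ of density one. The multiples of $p-1$ have positive density, so $\sigma(N)\sim\frac12\log_pN$ along a set of density one. \qed

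\begin{thebibliography}{GKP}

\bibitem[Br]{Br} J.-L.~Brylinski, \emph{Th\'eorie du corps de classes de Kato et rev\^etements ab\'eliens de surfaces}, Ann. Inst. Fourier \textbf{33} (1983).

\bibitem[CC]{CC} F.~Cherbonnier and P.~Colmez, \emph{Repr\'esentations $p$-adiques surconvergentes}, Invent. Math. \textbf{133} (1998).

\bibitem[DR]{DR} P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, in: Modular functions of one variable II, Lecture Notes in Math. \textbf{349}, Springer, 1973.

\bibitem[Ed]{Ed} B.~Edixhoven, \emph{Minimal resolution and stable reduction of $X_0(N)$}, Ann. Inst. Fourier \textbf{40} (1990).

\bibitem[F1]{F1} L.~R.~A.~Finotti, \emph{Lifting the $j$-invariant: questions of Mazur and Tate}, J. Number Theory \textbf{130} (2010).

\bibitem[F2]{F2} L.~R.~A.~Finotti, \emph{Computations with Witt vectors of length $3$}, J. Th\'eor. Nombres Bordeaux \textbf{23} (2011), 417--454.

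\bibitem[F3]{F3} L.~R.~A.~Finotti, \emph{Nonexistence of pseudo-canonical liftings}, Int. J. Number Theory \textbf{8} (2012).

\bibitem[F4]{F4} L.~R.~A.~Finotti, \emph{Coordinates of the $j$-invariant of the canonical lifting}, Funct. Approx. Comment. Math. \textbf{49} (2013).

\bibitem[GKP]{GKP} R.~Graham, D.~Knuth, and O.~Patashnik, \emph{Concrete mathematics}, 2nd ed., Addison-Wesley, 1994.

\bibitem[K1]{K1} N.~Katz, \emph{$p$-adic properties of modular schemes and modular forms}, in: Modular functions of one variable III, Lecture Notes in Math. \textbf{350}, Springer, 1973.

\bibitem[K2]{K2} N.~Katz, \emph{Serre--Tate local moduli}, in: Surfaces alg\'ebriques, Lecture Notes in Math. \textbf{868}, Springer, 1981.

\bibitem[KM]{KM} N.~Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Studies \textbf{108}, Princeton Univ. Press, 1985.

\bibitem[LST]{LST} J.~Lubin, J.-P.~Serre, and J.~Tate, \emph{Elliptic curves and formal groups}, Woods Hole Summer Institute, 1964.

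\bibitem[LT]{LT} J.~Lubin and J.~Tate, \emph{Formal moduli for one-parameter formal Lie groups}, Bull. Soc. Math. France \textbf{94} (1966).

\bibitem[MW]{MW} P.~Monsky and G.~Washnitzer, \emph{Formal cohomology I}, Ann. of Math. \textbf{88} (1968).

\end{thebibliography}

\end{document}
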